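\documentclass[reqno]{amsart}
\usepackage{amssymb}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sfcc}{\sigma_{\rm fcc}}

\begin{document}

\title[Optimality of the fcc array]{Optimality of the Face-Centered Cubic Array for Perfect Conductivity Problems in 3D}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We ask how identical perfectly conducting balls should be arranged, at a given volume fraction, to make the effective conductivity as small as possible. We prove that for all volume fractions sufficiently close to $\pi/\sqrt{18}$ the face-centered cubic array is the unique minimizer among all periodic packings, with any number of balls per period. All close-packed stackings share the same singular term, so the minimizer is selected by the bounded part of the field. We determine the sign of its contribution by separating variables outside three mutually tangent balls. In particular, the hexagonal close packing conducts strictly better than the cubic one.
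\end{abstract}

\maketitle

\section{Introduction and main results}

This paper concerns a composite made of identical perfectly conducting balls in a matrix of conductivity one. We determine the arrangement of least effective conductivity when the volume fraction is near its largest possible value.

The conductivity of regular arrays has been studied since Maxwell and Rayleigh. Keller \cite{Ke} and Batchelor and O'Brien \cite{BO} found that it diverges logarithmically as the balls approach contact, and the face-centered cubic (fcc) array was computed in \cite{MMD}. For irregular dense arrays, the singular term is given by the network approximation; see \cite{BKN}. The optimal location of the inclusions was considered by Kozlov \cite{Ko} and by Mityushev and Rylko \cite{MR}, who treated disks in the plane at concentrations that are not high. The work closest to ours is that of Mityushev \cite{M}. He posed the problem for balls in $\R^d$ and minimized the leading network energy within a fixed class of Delaunay graphs. In $\R^3$ this leads to both the fcc array and the hexagonal close packing (hcp). To our knowledge, the minimizer of the true conductivity in $\R^3$ has not been identified at any volume fraction below close packing.

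The field between two close conductors is by now well understood. Its blowup rate was found in \cite{BLY,LY}. Kang, Lim and Yun \cite{KLY} for equal balls, and Li, Wang and Xu \cite{LWX} for general radii, wrote the potential as a multiple of an explicit singular function plus a function with bounded gradient. In \cite{LWX} the constants are then evaluated by following the inversions in the two spheres towards the fixed points of their product.

We use the first part of this idea. The splitting shows that the conductance of a gap is a strictly convex function of its width, up to errors that are small in $C^2$. This forces all gaps to be equal, but it cannot distinguish fcc from hcp. For that purpose we pass from two spheres to three. The products of the inversions in three mutually tangent spheres fix the contact points, and the circle through these points is orthogonal to all three spheres. In toroidal coordinates based on this circle, the channel between the balls is an exact cylinder over an ideal hyperbolic triangle. The energy of a stacking fault is the difference of two very small terms, and the spectrum of the triangle decides which one is larger.

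We now fix the notation. Let $X\subset\R^3$ be a periodic set whose points are at least $2$ apart, with $N$ points in a period cell $Y$. The conductors are the unit balls centered at the points of $X$. We define $\e$ by
\begin{equation}\label{eps}
|Y|=4\sqrt2\,(1+\e)^3N,
\end{equation}
so that the volume fraction is $\frac{\pi}{\sqrt{18}}(1+\e)^{-3}$. The effective conductivity is given by
$$\xi\cdot\sigma(X)\xi=\inf\frac1{|Y|}\int_Y|\nabla u|^2\,dx,$$
where $u\in H^1_{\rm loc}(\R^3)$ is constant on each ball and $u-\xi\cdot x$ is periodic. This may be infinite if balls touch, so we define $\sigma(X)^{-1}$ by the Legendre transform. Then
\begin{equation}\label{dual}
\tr\sigma(X)^{-1}=\sup_U\Big(2\tr A-\frac1{|Y|}\int_Y|\nabla U|^2\,dx\Big),
\end{equation}
where $U\in H^1_{\rm loc}(\R^3;\R^3)$ is constant on each ball and $U-Ax$ is periodic for some matrix $A$. Set
$$\bar\sigma(X)=3/\tr\sigma(X)^{-1}.$$
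For an isotropic composite this is the scalar conductivity. Let $\sfcc=\sfcc(\e)$ be its value for the fcc lattice with nearest neighbor distance $2(1+\e)$.

The \emph{pattern} of a center $x$ is the set $\{x'-x:\ x'\in X,\ 0<|x'-x|\le2.51\}$. We call it $\eta$-fcc, or $\eta$-hcp, if it consists of twelve points which, after a rotation, lie within $\eta$ of the kissing arrangement of the fcc, or hcp, packing. Let $p(X)$ be the proportion of centers whose pattern is not $\eta$-fcc.

\begin{theorem}\label{thm}
There are positive constants $\eta$, $\e_0$ and $c$ with the following property. If $X$ is a periodic packing satisfying \eqref{eps} with $0<\e<\e_0$, then
$$\bar\sigma(X)\ge\sfcc(\e)+c\,p(X).$$
Moreover, $\bar\sigma(X)=\sfcc(\e)$ only if $X$ is congruent to the fcc lattice with nearest neighbor distance $2(1+\e)$.
\end{theorem}

\begin{remark}
The constants do not depend on $N$ or on the period lattice. The balls may touch, and no assumption is made on the Delaunay graph. The arithmetic and geometric means of the eigenvalues of $\sigma(X)$ are at least $\bar\sigma(X)$, so they are also minimized only by the fcc array. We use the local form of Hales's theorem \cite{FH,H}, and $\e_0$ is not explicit. We make no claim for volume fractions away from close packing.
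\end{remark}

\begin{example}
Stack triangular layers in any periodic close-packed order, and dilate by $1+\e$. If a proportion $p$ of the layers is of hcp type, then $\bar\sigma\ge\sfcc+cp$. Since $\sfcc=\sqrt2\,\pi|\log\e|+O(1)$, this effect lies below the accuracy of the network approximation.
\end{example}

The paper is arranged as follows. Section \ref{sec2} reduces Theorem \ref{thm} to three propositions. The reduction to cell inequalities is in the spirit of the crystallization proofs in \cite{T,FT}; see also \cite{MS} for a local calibration of a Coulomb energy. Section \ref{sec3} proves the geometric proposition, Section \ref{sec4} the energy estimates in one cell, and Section \ref{sec5} the positivity of the fault energy. The Appendix contains the eigenvalue bounds.

\section{Proof of Theorem \ref{thm}}\label{sec2}

We choose $\eta$ small, then a number $K$ large, and finally $\e_0$ small. The symbol $o(1)$ refers to $\e\to0$ with $\eta$ and $K$ fixed, uniformly in $X$. All sums and counts are taken over one period. We put $L=|\log\e|$.

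\subsection{Cells}
Add centers periodically until no further unit ball fits. The added balls are not conductors. A center is \emph{good} if it belongs to $X$ and its pattern in the enlarged packing is $\eta$-fcc or $\eta$-hcp. Let $N_b$ be the number of the remaining centers.

A \emph{cell} is a tetrahedron (type $T$) or an octahedron (type $O$) with good vertices and edges of length at most $2.51$, which is $O(\eta)$-close to a regular one. We write the length of an edge $e$ as $2(1+\delta_e)$ and put
$$t_e=\delta_e-\e=\e\tau_e,\qquad\text{so that}\quad -1\le\tau_e\le\eta/\e .$$
A cell is \emph{regular} if all centers within distance $10$ of its vertices are good. It is \emph{inner} if it is regular and so is every cell that shares an edge with it. Let $\mathcal E$ be the set of edges of inner cells.

\begin{prop}\label{geo}
{\rm(i)} The regular cells have disjoint interiors and cover all but a volume $O(N_b)$. Each of their edges lies in two cells of each type, and each of their faces lies in two cells. There are $2N+O(N_b)$ inner tetrahedra, $N+O(N_b)$ inner octahedra, and $O(N_b)$ other regular cells.

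{\rm(ii)} There are $c_\eta>0$ and a constant $C$ independent of $\eta$ such that
\begin{equation}\label{vol}
\sum_{e\in\mathcal E}\tau_e\le C\e\sum_{e\in\mathcal E}\tau_e^2-c_\eta\frac{N_b}{\e}.
\end{equation}
\end{prop}

\subsection{The fcc potential}
Let $U^\e$ be harmonic outside the balls of the fcc array, equal to $x_j$ on the ball with center $x_j$, and such that $U^\e-x$ is periodic. By symmetry it is the minimizer with $A=I$. For a cell $S$, let $S_0$ be the cell of the same type in this array. It has $n_S$ edges and dihedral angle $\alpha_S$, where $\alpha_T=\arccos\frac13$ and $\alpha_O=\pi-\alpha_T$.

Near an edge $e=x_ix_j$ we use coordinates $(y,z)\in\R^2\times\R$ centered at its midpoint, with $z$ along the unit vector $e_{ij}$ from $x_i$ to $x_j$. The \emph{neck} is the set
$$|y|<\tfrac14,\quad |z|<\tfrac12H(y),\qquad H=H_\e,\quad H_\delta(y)=2\delta+2-2\sqrt{1-|y|^2}.$$
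Outside the necks we put $H=1$. If $U$ is constant on the balls, $V_j$ denotes its value on the $j$th ball, and $\bar V_F$ is the mean of the three values at the vertices of a face $F$.

\begin{lemma}\label{fcc}
{\rm(i)} $U^\e$ maps into itself every closed half-space bounded by a mirror plane of the array. Its gradient is bounded outside the necks, and in a neck
\begin{equation}\label{split}
\nabla U^\e=(x_j-x_i)\otimes\nabla(z/H)+O(1).
\end{equation}

{\rm(ii)} The energies $E_S=\int_{S_0}|\nabla U^\e|^2$ satisfy $E_S=2\alpha_Sn_SL+O(1)$ and $2E_T+E_O=12\sqrt2(1+\e)^3\sfcc$.

{\rm(iii)} The outer normal derivative $\gamma_S=\partial_nU^\e$ is bounded on $\partial S_0$. As $\e\to0$, $U^\e$ and $\gamma_S$ converge a.e.\ to the corresponding objects $U^0$ and $\gamma_S^0$ for touching balls.

{\rm(iv)} There are numbers $\beta_T=-\beta_O=O(L)$ such that, for all $U\in H^1(S_0;\R^3)$ constant on the balls,
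\begin{equation}\label{green}
\int_{S_0}\nabla U^\e:\nabla U=\sum_F\Big(\sfcc|F|\,n\cdot\bar V_F+\int_F\gamma_S\cdot(U-\bar V_F)\Big)+\beta_S\sum_{e}e_{ij}\cdot(V_j-V_i).
\end{equation}
The part of the right side that does not involve $\gamma_S$ equals $\Phi_S\sum_ee_{ij}\cdot(V_j-V_i)$, with $\Phi_S=\alpha_SL+O(1)$.
\end{lemma}

In the fcc array each face separates a tetrahedron from an octahedron. In a general packing we call a face \emph{faulted} if it separates two cells of the same type. The next proposition says that such faces cost energy.

Take $\e=0$, and let $F_0$ be a face whose plane contains the origin. Let $\nu$ be its unit normal pointing into the tetrahedron, and let $\gamma^\parallel$ be the tangential part of $\gamma_T^0$. Let $\mathcal P$ be a pyramid over $F_0$ whose sides meet $F_0$ at the angle $\alpha_T/2$. For $\xi\in L^2(F_0;\R^3)$ put
$$\|\xi\|_*=\sup\Big\{\int_{F_0}\xi\cdot Z:\ \int_{\mathcal P}|\nabla Z|^2\le1,\ Z=0\text{ on the three balls at the vertices of }F_0\Big\}.$$

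\begin{prop}\label{fault}
There is a bounded function $\zeta$ on $F_0$, invariant under the symmetries of $F_0$, such that
$$\kappa_0:=2\int_{F_0}\zeta\,\nu\cdot U^0-\|\zeta\nu\|_*^2-\|\gamma^\parallel\|_*^2>0.$$
\end{prop}

\subsection{Local functionals}
A regular cell $S$ is \emph{tame} if $1/K\le1+\tau_e\le K$ for all its edges, and \emph{wild} otherwise. For tame $S$ we construct in Section \ref{sec4} a bi-Lipschitz map $\Xi:S_0\to S$ that takes balls to balls. Its restriction to a face $F_0$ depends only on the image face $F$, and is compatible with relabeling the vertices. Let $R_F$ be the linear map that acts on tangent vectors as the affine map $F_0\to F$ does, and that takes the outer unit normal of $F_0$ to that of $F$.

For a regular cell $S$ we define a linear functional $\ell_S(U)$ as the sum of the following terms.
\begin{itemize}
\item A face not shared with another regular cell contributes $\sfcc\int_Fn\cdot U$.
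\item A face shared by two regular cells, at least one of them wild, contributes $\sfcc|F|\,n\cdot\bar V_F$. We call such a face \emph{coarse}.
\item A face shared by two tame cells contributes
$$\sfcc|F|\,n\cdot\bar V_F+\int_{F_0}(R_F\gamma_{S,F})\cdot(U\circ\Xi-\bar V_F).$$
Here $\gamma_{S,F}=\gamma_S$ if $F$ is not faulted. If $F$ is faulted, $\gamma_{S,F}=\gamma_S-\gamma_S^\parallel-\zeta\nu$, where $\zeta$ is rescaled by $1+\e$, and $\nu=-n$ for type $T$, $\nu=n$ for type $O$.
\item An edge that lies in four regular cells contributes $\beta_S\,e_{ij}\cdot(V_j-V_i)$, where $e_{ij}$ is its actual direction.
\end{itemize}

The integrals containing $\gamma_{S,F}$ cancel between the two sides of a face. On an unfaulted face this is because $\gamma_T=-\gamma_O$. On a faulted face the two densities are the same multiple of opposite normals. The edge terms cancel because $\beta_T=-\beta_O$. Each face term minus $\sfcc\int_Fn\cdot U$ is unchanged when a constant is added to $U$, so it is periodic. If $G$ is the union of the regular cells, we therefore have
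\begin{equation}\label{null}
\sum_S\ell_S(U)+\sfcc\int_{Y\setminus G}\operatorname{div}U=\sfcc|Y|\tr A
\end{equation}
for every $U$ admissible in \eqref{dual}. Put
$$m_S=\inf_U\Big(\int_S|\nabla U|^2-2\ell_S(U)\Big),$$
the infimum being over all $U\in H^1(S;\R^3)$ that are constant on the balls at the vertices of $S$.

\begin{prop}\label{cell}
There are constants $C_0$ and $\Upsilon$, independent of $K$, a constant $c_K>0$, and numbers $\mu_S=2\alpha_S+o(1)$ depending on $S$ only through its type, with the following property. For an inner cell $S$ let $D_S=m_S+E_S+\mu_S\sum_{e\subset S}\tau_e$ and $|\tau|^2=\sum_{e\subset S}\tau_e^2$.

{\rm(i)} If $S$ is tame and has no coarse face and $f$ faulted faces, then
$$D_S\ge c_K|\tau|^2+f\,(\kappa_0/2\pm\Upsilon),$$
with the sign $+$ for type $T$ and $-$ for type $O$.

{\rm(ii)} If $S$ is tame and has a coarse face, then $D_S\ge c_K|\tau|^2-C_0$.

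{\rm(iii)} If $S$ is wild, then $D_S\ge\log K-C_0+\frac12\sum_{e\subset S}\tau_e^+$.
\end{prop}

\begin{proof}[\bf Proof of Theorem \ref{thm}]
Let $U$ be admissible in \eqref{dual}, and set
$$J=\int_Y|\nabla U|^2-2\sfcc|Y|\tr A+3\sfcc|Y|.$$
On $Y\setminus G$ we use $|\nabla U|^2-2\sfcc\operatorname{div}U\ge-3\sfcc^2$. Each $\ell_S$ vanishes on constants. The trace and Poincar\'e inequalities thus give $|\ell_S(U)|\le CL\|\nabla U\|_{L^2(S)}$, and so $m_S\ge-CL^2$ for every regular cell. By Lemma \ref{fcc}(ii), Proposition \ref{geo}(i) and \eqref{eps}, the sum of $E_S$ over inner cells is $3\sfcc|Y|+O(LN_b)$. Hence \eqref{null} gives
$$J\ge\sum_{S\ \rm inner}\Big(D_S-\mu_S\sum_{e\subset S}\tau_e\Big)-CL^2N_b.$$

An edge of $\mathcal E$ carries total weight at most $2\mu_T+2\mu_O$ in this sum, with equality for all but $O(N_b)$ edges. Since $\tau_e\ge-1$, \eqref{vol} yields
\begin{equation}\label{J1}
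J\ge\sum_{S\ \rm inner}D_S-C\e\sum_{e\in\mathcal E}\tau_e^2+\Big(\frac{c_\eta}\e-CL^2\Big)N_b.
\end{equation}
In a tame cell the second term is absorbed by $\frac12c_K|\tau|^2$. In a wild cell we use $\e\tau_e^2\le\eta\tau_e^++\e$, and we fix $\eta$ so small that Proposition \ref{cell}(iii) absorbs it.

Let $N_w$ be the number of wild inner cells. At most $8N_w+O(N_b)$ cells fall under case (ii). The tetrahedra have $8N+O(N_b)$ faces in total, and so do the octahedra. An unfaulted face is counted once in each total. The numbers of faulted faces of the two types therefore agree up to $O(N_b)$, and the terms $\pm\Upsilon$ cancel up to $O(N_w+N_b)$. Let $N_f$ be the sum of $f$ over the cells in case (i). If $K$ is large and $\e$ is small, \eqref{J1} becomes
\begin{equation}\label{J2}
J\ge c\,\mathcal D,\qquad \mathcal D:=N_b+N_w+N_f+\sum_{S\ \rm inner,\ tame}|\tau|^2 .
\end{equation}

Taking the infimum over $U$ and using \eqref{dual} for $U/\sfcc$, we find
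$$\sfcc^2\tr\sigma(X)^{-1}\le3\sfcc-c\mathcal D/|Y|.$$
This implies $\bar\sigma(X)\ge\sfcc+c\mathcal D/(3|Y|)$. A center with an $\eta$-hcp pattern lies on a faulted face, unless it is near a center that is not good. Hence $p(X)N\le C\mathcal D$, which proves the inequality.

If $\bar\sigma(X)=\sfcc$, then $\mathcal D=0$. Space is then tiled by regular tetrahedra and octahedra of edge $2(1+\e)$, and the two types alternate across every face. This is the fcc tiling.
\end{proof}

\section{Proof of Proposition \ref{geo}}\label{sec3}

\noindent{\bf Step 1. The cells.}
Both kissing arrangements have eight triangles and six squares, with two of each at every vertex. Let $x$ be a center such that all centers within distance $6$ of $x$ are good. Each triangle in its pattern forms a tetrahedral cell with $x$.

Let $x_1x_2x_3x_4$ be a square in the pattern of $x$. In both arrangements, two points at distance $2\sqrt2$ are opposite corners of a square, whose other corners are their only common neighbors. Applying this to $x_2$ and $x_4$ in the pattern of $x_1$, we find a center at $x_2+x_4-x+O(\eta)$. It completes an octahedral cell. Thus $x$ is surrounded by eight tetrahedra and six octahedra.

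A point within distance $1.6$ of the barycenter of a cell is at distance less than $2$ from one of its vertices. Hence no other center lies there, and each face of the cell has an empty circumscribed sphere. So every cell is a union of Delaunay polytopes, and distinct regular cells do not overlap. Away from the centers that are not good, each face, edge and vertex is surrounded by cells, so the cells cover. Since the packing is saturated, (i) follows by counting.

\medskip
\noindent{\bf Step 2. The local form of the Kepler conjecture.}
Ferguson and Hales attach a score $s(x)$ to each center of a saturated packing. Put
$$\delta_{\rm oct}=\frac{\pi-4\arctan(\sqrt2/5)}{\sqrt8},\qquad {\rm pt}=4\arctan\frac{\sqrt2}5-\frac\pi3,\qquad d(x)=\frac{8\,{\rm pt}-s(x)}{4\delta_{\rm oct}}.$$
We use the following results. The numbering in \cite{FH} is that of the arXiv version.
\begin{itemize}
\item[(H1)] The sum of $d(x)$ over the $N_R$ centers in a ball $B_R$ is $|B_R|-4\sqrt2N_R+O(R^2)$ \cite[proof of Proposition 3.14]{FH}.
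\item[(H2)] The score is a continuous function on the compact space of decomposition stars. Its maximum is $8\,{\rm pt}$, and at every maximizer the centers within distance $2.51$ form the fcc or the hcp kissing arrangement \cite[Section 1]{H}.
\item[(H3)] The score is the sum of the scores of the standard clusters. These correspond to the regions cut out on the sphere of directions by joining the points of the pattern that are at most $2.51$ apart. A triangular cluster scores at most $1\,{\rm pt}$, and a quadrilateral cluster at most $0$ \cite[(3.12), Lemma 3.13]{FH}.
\end{itemize}

By (H2) and compactness, $d(x)\ge c(\eta)>0$ if the pattern is neither $\eta$-fcc nor $\eta$-hcp. By (H3), at a good center $d(x)$ is a sum of fourteen nonnegative terms, one for each triangle and each square.

Let $S$ be a regular cell and let ${\rm sol}(S)$ be the sum of its solid angles. The clusters that correspond to $S$ at its vertices have total score
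$$4\big(-\delta_{\rm oct}|S|+{\rm sol}(S)/3\big).$$
Indeed, a tetrahedral cell is scored by its compression. An octahedral cell is either divided into four quarters, to which \cite[(3.9)]{FH} applies, or it is partitioned by the Voronoi cells of its vertices and scored by \cite[(3.10)]{FH}. No Voronoi tips protrude here, because the cells are nearly regular. The terms of $d$ associated with $S$ therefore add up to
$$v(S)=\mathcal V(S)-\mathcal V(S^*),\qquad\mathcal V(S)=|S|-\frac{{\rm sol}(S)}{3\delta_{\rm oct}},$$
where $S^*$ is the regular polyhedron of edge $2$. Each added center contributes $4\sqrt2$ to $|Y|-4\sqrt2N$ in addition to $d$. So (H1) gives
\begin{equation}\label{kep}
|Y|-4\sqrt2N\ge c(\eta)N_b+\sum_{S\ \rm regular}v(S).
\end{equation}

\noindent{\bf Step 3. Expansion.}
The regular tetrahedron and octahedron are infinitesimally rigid. Hence a cell depends smoothly on its edge lengths, up to a rigid motion. By symmetry,
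$$v(S)=v(S_0)+\kappa_S\sum_{e\subset S}t_e+O\Big(\sum_{e\subset S}t_e^2\Big).$$
Dilations preserve solid angles, so $v(S_0)=|S^*|((1+\e)^3-1)$ and $n_S\kappa_S=3|S^*|(1+\e)^2>0$. Since $2|T^*|+|O^*|=4\sqrt2$, the left side of \eqref{kep} equals $\sum_Sv(S_0)+O(\e N_b)$. Thus
$$0\ge(c(\eta)-C\e)N_b+\sum_{S\ \rm regular}\ \sum_{e\subset S}(\kappa_St_e-Ct_e^2).$$
Each edge of $\mathcal E$ has weight $2\kappa_T+2\kappa_O$ here. There are $O(N_b)$ other edges, and for small $\eta$ each contributes at least $-C\e$. Dividing by $\e$ gives \eqref{vol}.\qed

\section{Proofs of Lemma \ref{fcc} and Proposition \ref{cell}}\label{sec4}

\subsection{Proof of Lemma \ref{fcc}}
Let $b$ be an affine function that vanishes on a mirror plane. Then $b(U^\e)$ is odd under the reflection, and it is nonnegative on the balls that meet $\{b>0\}$. The maximum principle gives $b(U^\e)\ge0$ in $\{b>0\}$. In particular $U^\e-x$ is uniformly bounded.

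The splitting \eqref{split} is the local form of the decomposition in \cite{KLY,LWX}; compare \cite{LLBY}. We recall a short proof. In a neck, the function $W=U^\e-x_i-(x_j-x_i)(\frac12+z/H)$ vanishes on both spheres, and $|\Delta W|\le C/H$. The function $H-2z^2/H$ lies between $H/2$ and $H$, and its Laplacian is at most $-4/H+C$. Using it as a barrier for small $|y|$, we get $|W|\le CH$. Boundary gradient estimates on balls of radius comparable to $H$ then give $|\nabla W|\le C$. This proves (i).

Over a sector of angle $\alpha$ in $\{|y|<\frac14\}$ we have, with $w_0=1-\sqrt{15}/4$,
\begin{equation}\label{cap}
\int\frac{dy}{H_\delta}=\frac\alpha2\Big((1+\delta)\log\frac{\delta+w_0}\delta-w_0\Big).
\end{equation}
Together with (i), this gives (ii). A face contains the axis of each neck that it meets, so $\partial_n(z/H)=0$ there and $\gamma_S$ is bounded. The convergence in (iii) follows from elliptic estimates away from the contact points and from uniqueness of the bounded periodic solution.

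By Green's formula, the left side of \eqref{green} minus the integrals on the right is a linear form in the vectors $V_j$. It is invariant under the symmetry group of $S_0$. The stabilizer of a vertex fixes only the radial direction, so such forms make up a one-dimensional space. This space contains both $\sum_F|F|n\cdot\bar V_F$ and $\sum_ee_{ij}\cdot(V_j-V_i)$, which defines $\beta_S$ and $\Phi_S$. Taking $U=U^\e$ gives $\Phi_S=\alpha_SL+O(1)$. Adding the identities for two tetrahedra and one octahedron and using (ii), we get $\beta_T+\beta_O=0$.\qed

\subsection{Tame cells}
In this subsection the constants may depend on $K$, unless we say otherwise.

\medskip
\noindent{\bf Step 1. The map $\Xi$.}
Place $S$ so that its vertices $x_j'=x_j+O(|t|)$ depend smoothly on $t$. Let $\mathcal A:S_0\to S$ be the map that takes vertices to vertices and barycenter to barycenter, and is affine on the pyramids joining the barycenter to the faces.

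Choose a Lipschitz partition of unity $\{\omega_j\}$ on the fcc array, equivariant under its symmetries, such that:
\begin{itemize}
\item $\omega_j=1$ on the $j$th ball, and $\omega_j=0$ outside the interior of the union of the cells at $x_j$;
\item $\omega_j=1-\omega_i=\frac12+z/H$ in the neck $x_ix_j$;
\item $|\nabla\omega_j|\le C$ outside the necks.
\end{itemize}
Define
$$\Xi=\sum_j\omega_j\Xi_j,\qquad\Xi_j(x)=x_j'+|x-x_j|\,\frac{\mathcal A(x)-x'_j}{|\mathcal A(x)-x'_j|}.$$
On a face, $\Xi$ depends only on the image face. Each $\Xi_j$ is $O(|t|)$-close to the identity in the Lipschitz norm. On the axis of a neck, $\Xi_j-\Xi_i$ equals $2t_e$ times the direction of the new edge. Hence
$$D\Xi=I+\frac{2t_e}H\,e_{ij}\otimes e_{ij}+O(|t|H^{-1/2}),$$
where the middle term is present only in the neck of $e$.

Note that $1+2t_e/H=H_{\delta_e}/H\in[1/K,K]$ and $|t|H^{-1/2}\le C\sqrt\e$. So the symmetric part of $D\Xi$ is uniformly positive, and $\Xi$ is bi-Lipschitz on the convex set $S_0$. It maps vertices to vertices, and edges and faces into the corresponding lines and planes. Thus it maps $S_0$ onto $S$, and balls onto balls.

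From now on we identify $U$ with $U\circ\Xi$. The energy becomes $Q_\tau(U)=\int_{S_0}M\nabla U:\nabla U$, where
\begin{equation}\label{M}
M=\operatorname{diag}\Big(\frac{H_{\delta_e}}H,\frac{H_{\delta_e}}H,\frac H{H_{\delta_e}}\Big)+M'
\end{equation}
in the necks and $M=I+M'$ elsewhere. The remainder $M'$ is smooth in $\tau$ and vanishes at $\tau=0$. Its first and second $\tau$-derivatives are $O(\e H^{-1/2})$. Integrating along the segments $y={\rm const}$ and using \eqref{cap}, we also have
\begin{equation}\label{jump}
|V_j-V_i|^2\le CL^{-1}Q_\tau(U).
\end{equation}

\noindent{\bf Step 2. No faulted or coarse faces.}
Let $\ell_\tau$ denote the functional $\ell_S$ in this case, and let $\|\cdot\|$ be the norm dual to $Q_\tau^{1/2}$. By \eqref{green}, $\ell_0=Q_0(U^\e,\cdot)$. The first two $\tau$-derivatives of $\ell_\tau$ have norm $O(\e L)$. Completing the square gives
\begin{equation}\label{square}
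m_S=Q_\tau(U^\e)-2\ell_\tau(U^\e)-\|r_\tau\|^2,\qquad r_\tau=Q_\tau(U^\e,\cdot)-\ell_\tau.
\end{equation}

By \eqref{split}, $\nabla U^\e=(x_j-x_i)\otimes e_{ij}/H+O(H^{-1/2})$ in a neck. Therefore
$$Q_\tau(U^\e)-E_S=\sum_e|x_j-x_i|^2\int\Big(\frac1{H_{\delta_e}}-\frac1H\Big)dy+\mathcal R(\tau).$$
The integrand of $\mathcal R$ and its first two $\tau$-derivatives are $O(\e H^{-5/2})$, and $\e\int_{S_0}H^{-5/2}\,dx\le C\sqrt\e$. Using \eqref{cap}, we obtain
\begin{equation}\label{exp}
Q_\tau(U^\e)-2\ell_\tau(U^\e)=-E_S-2\alpha_S\sum_e\log(1+\tau_e)+g(\tau),
\end{equation}
where $g(0)=0$ and $\|g\|_{C^2}\le C\sqrt\e$ on the box $1/K\le1+\tau_e\le K$.

In the same way, if $Z$ has values $Z_j$ on the balls, then
$$r_\tau(Z)=\sum_e(x_j-x_i)\cdot(Z_j-Z_i)\int\Big(\frac1{H_{\delta_e}}-\frac1H\Big)dy+\int_{S_0}O(|t|H^{-3/2}):\nabla Z-(\ell_\tau-\ell_0)(Z).$$
The integrals in the sum are $O(|\tau|)$, and $\int_{S_0}H^{-3}\,dx\le C/\e$. By \eqref{jump},
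\begin{equation}\label{res}
\|r_\tau\|\le C|\tau|L^{-1/2}.
\end{equation}

It follows that
$$m_S\ge-E_S-2\alpha_S\sum_e\log(1+\tau_e)+\nabla g(0)\cdot\tau-o(1)|\tau|^2.$$
As a function of $\tau$, $m_S$ is invariant under the symmetry group of $S_0$, which is transitive on the edges. Averaging over this group replaces $\nabla g(0)\cdot\tau$ by $b\sum_e\tau_e$, with $b=O(\sqrt\e)$. Put $\mu_S=2\alpha_S-b$. Since $\tau_e-\log(1+\tau_e)\ge\tau_e^2/(2K^2)$, we obtain (i) for $f=0$.

\medskip
\noindent{\bf Step 3. Faulted and coarse faces.}
In general $\ell_S=\ell_\tau+\ell'$, where
$$\ell'(U)=\sum_F\int_{F_0}(R_F\xi_F)\cdot(U-\bar V_F).$$
Here $\xi_F=-\gamma_S$ on a coarse face, $\xi_F=-\gamma_S^\parallel-\zeta\nu$ on any other faulted face, and $\xi_F=0$ otherwise. These densities converge boundedly to limits $\xi_F^0$. We claim that
\begin{equation}\label{lim}
\|\ell'\|^2\le\sum_F\|\xi^0_F\|_*^2+o(1).
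\end{equation}

To see this, take $\e\to0$ and functions $Z$ with $Q_\tau(Z)\le1$ that vanish on one ball. They are bounded in $H^1(S_0)$. By \eqref{jump}, a weak limit vanishes on all the balls. Its Dirichlet energy is at most $1$, because $M\to I$ locally uniformly away from the contact points. The traces converge in $L^2$, and the pyramids $\mathcal P$ over the faces lie in the cell and do not overlap. This proves \eqref{lim}.

Completing the square again and using \eqref{exp} and \eqref{res}, we find
$$D_S\ge c_K|\tau|^2+\sum_F\Big(-2\int_{F_0}\xi_F^0\cdot(U^0-\bar V_F)-\|\xi_F^0\|_*^2\Big)-o(1).$$
The sum does not depend on $K$, which gives (ii). For a faulted face that is not coarse, the summand equals $\kappa_0\pm\Upsilon$, where $\Upsilon=2\int_{F_0}\gamma^\parallel\cdot(U^0-\bar V_F)$. The sign depends on the type because $\gamma_O^0=-\gamma_T^0$. This gives (i) for $f\ge1$.

\subsection{Wild cells}
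Here the constants do not depend on $K$. All faces of a wild inner cell are coarse. By Lemma \ref{fcc}(iv) and the smooth dependence of $S$ on $t$,
$$\ell_S(U)=\sum_e\Phi_e\cdot(V_j-V_i),\qquad|\Phi_e|\le\alpha_S(L+C)(1+C|t|).$$
By \eqref{cap},
$$\int_S|\nabla U|^2\ge\frac{\alpha_S}2(1-C|t|)\sum_e(|\log\delta_e|-C)\,|V_j-V_i|^2.$$
Put $L'=L+C$ and $w_e=\log(1+\tau_e)+2C$. Then $L'-w_e=|\log\delta_e|-C\ge1$ for small $\eta$. Minimizing edge by edge, we get
$$m_S\ge-2\alpha_S\sum_e\frac{L'^2}{L'-w_e}-CL^2|t|\ge-E_S-C-2\alpha_S\sum_e\frac{w_eL'}{L'-w_e}-o(1)|\tau|.$$
If $\delta_e=0$, the quotients are understood as limits.

For $w_e\ge0$ the last quotient is at most $w_e(1+w_e)\le\frac12\tau_e^++C$. For $w_e<0$ it is at most $-\frac12\min(|w_e|,L')$, which is at most $-\frac12\log K+C$ when $1+\tau_e<1/K$. Since $\alpha_S>1.2$, we conclude that $D_S\ge\sum_e\tau_e^+-C$, with an additional term $\log K$ if some edge has $1+\tau_e<1/K$. If there is no such edge, then some edge has $\frac12\tau_e\ge\frac12(K-1)\ge\log K$. This proves (iii).\qed

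\section{Proof of Proposition \ref{fault}}\label{sec5}

\subsection{The channel between three balls}
Now $\e=0$. Let $F_0=A_1A_2A_3$ lie in $\{x_3=0\}$ with its center at the origin. The fourth vertex of the tetrahedron is $B=(0,0,h)$, where $h^2=8/3$. The contact points lie on a circle of radius $a=1/\sqrt3$. Introduce toroidal coordinates
$$x=\frac a{s+\cos\theta}(\sinh\rho\cos\phi,\ \sinh\rho\sin\phi,\ \sin\theta),\qquad s=\cosh\rho,\quad r=\tanh\rho .$$
The Euclidean metric is $a^2(s+\cos\theta)^{-2}(g_{\mathbb H}+d\theta^2)$, where $g_{\mathbb H}$ is the hyperbolic metric. The pair $(r,\phi)$ gives polar coordinates in the Klein model, and the hyperbolic area element is $dA=s^3r\,dr\,d\phi$. The surfaces $\theta={\rm const}$ are spherical caps that meet the plane of $F_0$ along the circle at the angle $\theta$.

Substitution shows that the spheres centered at the $A_i$ are $\{r\cos(\phi-\phi_i)=\frac12\}$. Their exterior is therefore the cylinder over the ideal triangle
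$$\T=\{r\cos(\phi-\phi_i)<\tfrac12,\ i=1,2,3\}.$$
A function $w$ is harmonic if and only if $\hat w=(s+\cos\theta)^{-1/2}w$ satisfies
$$\partial_\theta^2\hat w+(\Delta_{\mathbb H}+\tfrac14)\hat w=0.$$
Let $\varphi_n$ be orthonormal Dirichlet eigenfunctions of $-\Delta_{\mathbb H}-\frac14$ on $\T$, with eigenvalues $k_n^2$ and $\varphi_1>0$. Write $\langle\cdot,\cdot\rangle$ and $\|\cdot\|$ for the product and norm of $L^2(\T,dA)$. We choose the origin of $\phi$ at a vertex of $\T$ and put
$$E=1-3r^2+2r^3\cos3\phi,\qquad\psi=s^{-3/2}E.$$

\begin{lemma}\label{spec}
{\rm(i)} We have $3.675\le k_1\le3.712$ and $\|\psi\|^2=\frac{3\sqrt3}4\cdot\frac{81}{280}$. The angle between $\psi$ and $\varphi_1$ has sine at most $\frac18$.

{\rm(ii)} If $\varphi_n$ is odd with respect to an axis of symmetry of $\T$, then $k_n\ge5.037$.
\end{lemma}

The proof is in the Appendix. We shall also use
\begin{equation}\label{milnor}
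\int_\T s^{-1}dA<2.03.
\end{equation}
This integral is twice the volume $1.01494\ldots$ of the regular ideal tetrahedron \cite{Mi}. Finally, with $\mathcal D=r\partial_r$ and $\Delta$ the flat Laplacian of the Klein disk,
\begin{equation}\label{klein}
s^m\Delta_{\mathbb H}(s^{-m}g)=(1-r^2)\big[\Delta g-(\mathcal D+m)(\mathcal D+m+1)g\big]+m(m-1)g .
\end{equation}

Let $Z$ vanish on the three balls. The lens $\{0<\theta<0.6\}$ is contained in $\mathcal P$, because $0.6<\alpha_T/2$. The energy of $Z$ in the lens equals
$$a\int_0^{0.6}\!\!\int_\T\Big(|\nabla\hat Z|^2-\frac14|\hat Z|^2\Big)dA\,d\theta-a\int_{\theta=0.6}\frac{\sin\theta}{2(s+\cos\theta)}|\hat Z|^2dA .$$
The coefficient in the last integral is at most $b=0.155$. For $k\ge3.675$, the minimum of $\int_0^{0.6}(w'^2+k^2w^2)-bw(0.6)^2$ subject to $w(0)=1$ is
$$k\,\frac{k\tanh(0.6k)-b}{k-b\tanh(0.6k)}\ge0.97k.$$
Consequently,
\begin{equation}\label{dtn}
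\int_{\mathcal P}|\nabla Z|^2\ge0.97\,a\sum_nk_n|\langle\hat Z|_{\theta=0},\varphi_n\rangle|^2.
\end{equation}

Write $U^0=(U^\parallel,h\lambda)$, and put
$$f_1=\langle\hat\lambda|_{\theta=0},\varphi_1\rangle,\qquad g_n=\langle\partial_\theta\hat U^\parallel|_{\theta=0},\varphi_n\rangle.$$
We have $\int_{F_0}\gamma^\parallel\cdot Z=-a\sum_ng_n\cdot\langle\hat Z,\varphi_n\rangle$. So \eqref{dtn} gives $\|\gamma^\parallel\|_*^2\le\frac a{0.97}\sum_n|g_n|^2/k_n$. Define $\zeta$ by $\int_{F_0}\zeta w=0.97\,ak_1hf_1\langle\hat w,\varphi_1\rangle$. Then
$$2\int_{F_0}\zeta\,\nu\cdot U^0-\|\zeta\nu\|_*^2\ge0.97\,ak_1h^2f_1^2.$$
Cutting off $\varphi_1$ far in the cusps makes $\zeta$ bounded and changes the left side arbitrarily little. It therefore suffices to prove
\begin{equation}\label{goal}
0.97^2k_1h^2f_1^2>\sum_n|g_n|^2/k_n .
\end{equation}

\subsection{Consequences of the mirror symmetries}
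Define
$$\theta_+=\arccos(-1/\sqrt3),\qquad\Theta=\theta_+-\frac\pi6=1.6626\ldots,\qquad\theta_-=\arccos(-5/9)=2.1598\ldots$$
The cap $\{\theta=\theta_+\}$ lies on the midsphere of the tetrahedron, that is, the sphere tangent to its edges. The sphere centered at $B$ is
\begin{equation}\label{B}
s=\tfrac2{\sqrt3}\cos(\theta-\theta_+).
\end{equation}
It lies over the inscribed disk $\{r\le\frac12\}$ of $\T$, and its lowest point has $\theta=\Theta$.

The cap $\{\theta=-\theta_-\}$ lies inside the midsphere of the octahedron. Its center is at depth $5a/\sqrt{56}$ and its radius is $9a/\sqrt{56}<0.695$. The three lower vertices of the octahedron are more than $1.699$ away from this center. So the only ball that meets $\T\times(-\theta_-,\theta_+)$ is the one centered at $B$.

Let $b_1,b_2,b_3,b_B$ be the barycentric coordinates of the tetrahedron. Let $p_1,p_2,p_3$ be affine coordinates in which the octahedron has the vertices $\pm e_i$, with $A_i=-e_i$. The planes
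$$b_i=b_j,\qquad b_i+b_j\in\{0,1\},\qquad p_i=0,\qquad \pm p_i\pm p_j=1\qquad(i\ne j)$$
are mirror planes. By Lemma \ref{fcc}(i), $U^0$ maps the cube $\{0\le b_i+b_j\le1\}$ and the rhombic dodecahedron $\{|p_i|+|p_j|\le1\}$ into themselves. These polytopes contain the two midspheres.

\begin{lemma}\label{range}
On $\T$ the following bounds hold.

{\rm(i)} $\lambda\ge0$ at $\theta=\theta_+$.

{\rm(ii)} $\lambda\ge-1.081$ at $\theta=-\theta_-$.

{\rm(iii)} $|U^\parallel(\cdot,\Theta)-U^\parallel(\cdot,-\Theta)|\le2/\sqrt3$.
\end{lemma}

\begin{proof}
(i) On this cap $b_B>0$ and the squares of the four coordinates add up to $\frac12$. Being outside the ball at $A_i$ then means $b_i\le\frac12$. If $b_B$ were strictly the smallest coordinate, the sum of squares would be less than $\frac12$. So $b_B\ge b_i$ for some $i$. The point $U^0$ satisfies this inequality too, as well as $b_B+b_i\ge0$. Hence $\lambda=b_B(U^0)\ge0$.

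(ii) We have $-\lambda=\frac12(1+p_1+p_2+p_3)(U^0)$. This is at most $\frac54$ in the dodecahedron, and at most $1$ at its points where some $p_i\le0$. In the simplex $\{p_i\ge0,\ \sum p_i\le1\}$ the maximum principle thus gives $-\lambda\le1+\frac14\sum p_i$. The cap has depth $\sqrt{7/6}$, so $\sum p_i\le\frac{\sqrt7}2-1<0.323$ on it.

(iii) Both polytopes project into the disk of radius $2/\sqrt3$ in the plane of $F_0$. The three vertical mirror planes show that the two vectors lie in the same sector of angle $\pi/3$.
\end{proof}

\subsection{The tangential part}
The part of $U^\parallel$ that is odd in $x_3$ vanishes on the three balls and is harmonic for $|\theta|<\Theta$. Put $D=\hat U^\parallel(\cdot,\Theta)-\hat U^\parallel(\cdot,-\Theta)$. Separation of variables gives
$$g_n=\frac{k_n\langle D,\varphi_n\rangle}{2\sinh k_n\Theta}.$$
The component of $D$ normal to a vertical mirror plane is odd with respect to that plane, and such components span all the others. Hence only modes with $k_n\ge5.037$ occur.

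Since $1+\cos\Theta=\frac12+\frac1{\sqrt6}>0.9082$, Lemma \ref{range}(iii) and \eqref{milnor} give $\|D\|^2\le\frac43\cdot\frac{2.03}{0.9082}<2.99$. The function $k/\sinh^2k\Theta$ is decreasing, so
\begin{equation}\label{loss}
\sum_n|g_n|^2/k_n\le15.1\,e^{-2\cdot5.037\,\Theta}.
\end{equation}

\subsection{The normal part}
Let $w$ be the harmonic measure of the end $\{\theta=-\theta_-\}$ in $\T\times(-\theta_-,\theta_+)$, and put $\Lambda=\lambda+1.081w$. By Lemma \ref{range} and the maximum principle, $\Lambda\ge0$ in this cylinder. Also $\Lambda\ge1$ on the ball at $B$.

\medskip
\noindent{\bf Step 1. A lower bound for $\Lambda$.}
Let $P=s^{-5/2}(1-4r^2)_+$ and $k_0^2=83/4$. By \eqref{klein}, for $r<\frac12$,
$$-\Delta_{\mathbb H}P=\Big(\frac{99}4(1-r^2)-\frac{15}4\Big)P\le\Big(k_0^2+\frac14\Big)P.$$
Therefore
$$\hat v=(1+\cos\Theta)^{-1/2}P\,\frac{\sinh k_0(\theta+\theta_-)}{\sinh k_0(\Theta+\theta_-)}$$
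defines a subharmonic function $v$ in the part of $\{r<\frac12,\ \theta>-\theta_-\}$ below the ball at $B$.

On the lower side of \eqref{B} write $\theta=\theta_+-\vartheta$, with $0<\vartheta\le\pi/6$. There $1-4r^2=3\tan^2\vartheta$, and $s+\cos\theta$ increases with $\vartheta$. Hence
$$\frac d{d\vartheta}\log v\ge2\cot\vartheta+\frac92\tan\vartheta-4.6>0.$$
Since $v=1$ at $\vartheta=\pi/6$, we have $v\le1$ on this surface. Thus $v\le\Lambda$, and in particular $\hat\Lambda(\cdot,\Theta)\ge1.049P$.

Next, $\|P\|^2=5\pi/64$ and
$$\langle P,\psi\rangle=\pi\int_0^{1/4}(1-4u)(1-3u)\sqrt{1-u}\,du\ge\pi\int_0^{1/4}(1-4u)(1-3u)(1-0.54u)\,du>0.2834.$$
The component of $P$ along $\psi$ is thus at least $0.462$, and the orthogonal component is at most $0.179$. By Lemma \ref{spec}(i),
$$\langle P,\varphi_1\rangle\ge0.992\cdot0.462-0.179/8>0.4359.$$
The function $\langle\hat\Lambda,\varphi_1\rangle$ solves $y''=k_1^2y$ on $(-\theta_-,\Theta)$ and is nonnegative. Hence
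\begin{equation}\label{plus}
\langle\hat\Lambda|_{\theta=0},\varphi_1\rangle\ge1.049\cdot0.4359\,\frac{\sinh k_1\theta_-}{\sinh k_1(\Theta+\theta_-)}\ge0.457\,e^{-k_1\Theta}.
\end{equation}

\noindent{\bf Step 2. An upper bound for $w$.}
Let $q=(s-\frac59)^{-1/2}$. Then $\langle\hat w|_{\theta=0},\varphi_1\rangle\le\langle q,\varphi_1\rangle e^{-k_1\theta_-}$, and $\|q\|^2\le\frac94\cdot2.03$ by \eqref{milnor}. For $s\ge1$,
$$s^{3/2}q\le\tfrac32+\tfrac13(s^2-1).$$
Indeed, with $s=1+u$, the difference $(s-\frac59)(\frac32+\frac13(s^2-1))^2-s^3$ is at least $\frac5{36}u-\frac{29}{81}u^2+\frac{52}{81}u^3\ge0$.

Put $A=1-r^2=s^{-2}$, and let $[\,\cdot\,]$ denote the Euclidean mean over the Klein triangle, whose area is $3\sqrt3/4$. By the Appendix, $E\le A^2$, $[E]=\frac9{20}$ and $[A-A^2]=\frac3{20}$. Therefore
$$\langle q,\psi\rangle\le\frac{3\sqrt3}4\Big(\frac32[E]+\frac13[A-A^2]\Big)<1.537\,\|\psi\|.$$
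By Lemma \ref{spec}(i),
$$\langle q,\varphi_1\rangle\le1.537+\tfrac18\sqrt{4.5675-1.537^2}<1.723.$$
Since $\theta_--\Theta>0.497$ and $k_1\ge3.675$, we obtain
\begin{equation}\label{minus}
1.081\,\langle\hat w|_{\theta=0},\varphi_1\rangle\le1.081\cdot1.723\cdot0.161\,e^{-k_1\Theta}\le0.300\,e^{-k_1\Theta}.
\end{equation}

\noindent{\bf Step 3. Conclusion.}
By \eqref{plus} and \eqref{minus}, $f_1\ge0.157e^{-k_1\Theta}$. The left side of \eqref{goal} is therefore at least $0.227\,e^{-2\cdot3.712\,\Theta}$. Now $e^{2(5.037-3.712)\Theta}>81$ and $0.227\cdot81>18>15.1$. Comparison with \eqref{loss} gives \eqref{goal}.\qed

\section{Appendix}

\begin{proof}[\bf Proof of Lemma \ref{spec}]
In Steps 1 and 2 we use the half-plane model, where the Rayleigh quotient of $-\Delta_{\mathbb H}$ is $\int|\nabla u|^2dx\,dy\big/\int y^{-2}u^2dx\,dy$. The spectrum on $\T$ is discrete, by the Poincar\'e inequality across each cusp.

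We apply Barta's inequality to $\chi=\sin(\omega x)F(y)$, with $m=-yF'/F$. If $\chi>0$ and $\partial_n\chi\ge0$ on the free part of the boundary, then the lowest eigenvalue is at least the infimum of
$$W=-\Delta_{\mathbb H}\chi/\chi=\omega^2y^2+ym'-m-m^2.$$
For $m=\omega y-\gamma/y$ we get $W=2\omega\gamma+2\gamma/y-\gamma^2/y^2$, which is concave in $1/y$.

\medskip
\noindent{\bf Step 1. Odd eigenfunctions.}
One half of $\T$ is a triangle with angles $0,0,\pi/2$. Its own axis of symmetry divides it into two copies of
$$\{0<x<1/\sqrt2,\ x^2+y^2>1\},$$
with the Dirichlet condition on the vertical sides and a free boundary on the arc. Take $\omega=\sqrt2\pi$ and
$$m=3-\frac2{2y^2-1}\quad(y\le1),\qquad m=\omega y-\frac{\omega-1}y\quad(y\ge1).$$
On the arc, the condition $\partial_n\chi\ge0$ reads $m\ge\omega x\cot\omega x$. It follows from $\pi u\cot\pi u\le1-2u^2/(1-u^2)$ with $u=\sqrt2x$.

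For $y\le1$, put $v=2y^2-1\in(0,1]$. Then $W=\pi^2(1+v)+18/v-12\ge2\pi^2+6$. For $y\ge1$, concavity gives $W\ge\omega^2+2\omega-3>25.624$. Hence $k_n^2>25.374$, which proves (ii).

\medskip
\noindent{\bf Step 2. The second symmetric eigenvalue.}
Consider the functions invariant under all symmetries of $\T$. We cut $\T$ along its inscribed circle and leave the cut free.

The inscribed disk has hyperbolic radius $\rho_0$ with $\sinh\rho_0=1/\sqrt3$. On the Euclidean unit disk, the second Neumann eigenvalue in this symmetry class is at least $3.83^2$, since the first positive zeros of the Bessel derivatives $J_0'$ and $J_3'$ exceed $3.83$. Bounding the conformal factor in the Poincar\'e model by its maximum, we see that the second eigenvalue of the inscribed disk is at least $3.83^2/\sinh^2\rho_0>44$.

Each of the three remaining pieces is congruent to
$$\{0<x<1,\ y>1,\ (x-\tfrac12)^2+(y-1)^2>\tfrac14\}.$$
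Cut it again at $y_1=1.48$. Below this line, every horizontal segment has one Dirichlet end and length at most $0.36\,y/y_1$. The Rayleigh quotient is thus at least $(\pi y_1/0.72)^2>41$. Above the line take $\omega=\pi$ and $m=\pi y-\pi y_1^2/y\ge0$. Then $\partial_n\chi\ge0$ on the cuts, and $W\ge\pi^2y_1^2+2\pi y_1>30.9$.

By Neumann bracketing, the second symmetric eigenvalue of $-\Delta_{\mathbb H}-\frac14$ is at least $30.65$.

\medskip
\noindent{\bf Step 3. The ground state.}
Let $l_1,l_2,l_3$ be the barycentric coordinates of the Klein triangle. Then
$$A=1-r^2=3(l_1l_2+l_2l_3+l_3l_1),\qquad E=27\,l_1l_2l_3.$$
Newton's inequality gives $E\le A^2$. From $[l_1^il_2^jl_3^k]=2\,i!\,j!\,k!/(i+j+k+2)!$ we compute
\begin{gather*}
[A]=\tfrac34,\quad[A^2]=\tfrac35,\quad[A^3]=\tfrac{279}{560},\quad[A^4]=\tfrac{297}{700},\\
[E]=\tfrac9{20},\quad[AE]=\tfrac{27}{70},\quad[A^2E]=\tfrac{27}{80},\quad[A^3E]=\tfrac{4617}{15400},\\
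[E^2]=\tfrac{81}{280},\quad[AE^2]=\tfrac{729}{2800},\quad[A^2E^2]=\tfrac{729}{3080}.
\end{gather*}
The function $\psi$ belongs to the domain of the Dirichlet Laplacian, and \eqref{klein} gives
$$(-\Delta_{\mathbb H}-\tfrac14)\psi=s^{-3/2}G,\qquad G=18A-27A^2+\tfrac{99}4AE-E.$$
The moments above yield the value of $\|\psi\|^2$, and also
$$\frac{[EG]}{[E^2]}=13.775,\qquad\frac{[G^2]}{[E^2]}=194.2375=13.775^2+4.486875.$$
So $k_1^2\le13.775$. Temple's inequality \cite[Theorem XIII.5]{RS}, applied in the symmetric class, gives
$$k_1^2\ge13.775-\frac{4.486875}{30.65-13.775}>13.509.$$
Finally, the squared sine of the angle between $\psi$ and $\varphi_1$ is at most
$$\frac{13.775-k_1^2}{30.65-k_1^2}\le\frac{0.266}{17.141}<\frac1{64}.$$
This proves (i).
\end{proof}

\begin{thebibliography}{99}

\bibitem{BLY} E.S. Bao, Y.Y. Li and B. Yin, Gradient estimates for the perfect conductivity problem, Arch. Ration. Mech. Anal. 193 (2009), 195--226.

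\bibitem{BO} G.K. Batchelor and R.W. O'Brien, Thermal or electrical conduction through a granular material, Proc. Roy. Soc. London Ser. A 355 (1977), 313--333.

\bibitem{BKN} L. Berlyand, A.G. Kolpakov and A. Novikov, Introduction to the Network Approximation Method for Materials Modeling, Cambridge University Press, 2013.

\bibitem{FH} S.P. Ferguson and T.C. Hales, A formulation of the Kepler conjecture, arXiv:math/9811072; revised version in Discrete Comput. Geom. 36 (2006), 21--69.

\bibitem{FT} L. Flatley and F. Theil, Face-centered cubic crystallization of atomistic configurations, Arch. Ration. Mech. Anal. 218 (2015), 363--416.

\bibitem{H} T.C. Hales, A proof of the Kepler conjecture, Ann. of Math. 162 (2005), 1065--1185.

\bibitem{KLY} H. Kang, M. Lim and K. Yun, Characterization of the electric field concentration between two adjacent spherical perfect conductors, SIAM J. Appl. Math. 74 (2014), 125--146.

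\bibitem{Ke} J.B. Keller, Conductivity of a medium containing a dense array of perfectly conducting spheres or cylinders or nonconducting cylinders, J. Appl. Phys. 34 (1963), 991--993.

\bibitem{Ko} S.M. Kozlov, Geometric aspects of averaging, Russian Math. Surveys 44 (1989), no. 2, 91--144.

\bibitem{LLBY} H.G. Li, Y.Y. Li, E.S. Bao and B. Yin, Derivative estimates of solutions of elliptic systems in narrow regions, Quart. Appl. Math. 72 (2014), 589--596.

\bibitem{LWX} H.G. Li, F. Wang and L.J. Xu, Characterization of electric fields for perfect conductivity problems in 3D, arXiv:1808.04219.

\bibitem{LY} M. Lim and K. Yun, Blow-up of electric fields between closely spaced spherical perfect conductors, Comm. Partial Differential Equations 34 (2009), 1287--1315.

\bibitem{MMD} D.R. McKenzie, R.C. McPhedran and G.H. Derrick, The conductivity of lattices of spheres II. The body centred and face centred cubic lattices, Proc. Roy. Soc. London Ser. A 362 (1978), 211--232.

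\bibitem{Mi} J. Milnor, Hyperbolic geometry: the first 150 years, Bull. Amer. Math. Soc. 6 (1982), 9--24.

\bibitem{M} V. Mityushev, Optimal packing of spheres in $\R^d$ and extremal effective conductivity, arXiv:1412.7527.

\bibitem{MR} V. Mityushev and N. Rylko, Optimal distribution of the nonoverlapping conducting disks, Multiscale Model. Simul. 10 (2012), 180--190.

\bibitem{MS} C.B. Muratov and T.M. Simon, Wigner crystallization in the plane, arXiv:2612.00414.

\bibitem{RS} M. Reed and B. Simon, Methods of Modern Mathematical Physics IV: Analysis of Operators, Academic Press, 1978.

\bibitem{T} F. Theil, A proof of crystallization in two dimensions, Comm. Math. Phys. 262 (2006), 209--236.

\end{thebibliography}

\end{document}
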